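# The price of Gaussian rate splitting in the MIMO broadcast channel is ln K

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Yang and Shamai proved that rate splitting with MMSE precoding achieves the capacity of the two-user Gaussian MIMO broadcast channel within a constant gap, and that this fails for three users. We determine the size of the failure, allowing arbitrary precoders, decoding sets, symbol extensions and improper Gaussian signaling. The worst-case ratio of the sum capacity to the best rate-splitting sum rate, ignoring additive constants, is exactly $7/6$ for three users and $\ln K-O(\ln\ln K)$ for $K$ users. Without rate splitting it is exactly $1+\frac12+\dots+\frac1K$. Thus rate splitting gives no first-order gain in the worst case. The loss is due to Gaussian codebooks: a sum of independent non-Gaussian codewords, with single-user decoding, achieves the whole capacity region within a constant gap for every $K$.

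## 1. Model and results

### 1.1 Model

Receiver $k\in[K]$ observes
$$Y_k=H_kX+Z_k,\qquad H_k\in\mathbb C^{n_k\times M},\quad Z_k\sim\mathcal{CN}(0,I).$$
All nodes know the channel. The average power is at most $1$, the SNR being absorbed into $H$. Rates are in nats. Let $C(H)$ be the sum capacity, and let $H_S$ stack the matrices $H_k$, $k\in S$. Put
$$c_S=\ln\det(I+H_SH_S^*),\qquad \eta_K=\sum_{j=1}^K\frac1j .$$
Letting receivers cooperate shows that every achievable rate tuple satisfies $\sum_{k\in S}R_k\le c_S$ for all $S$.

Group $T\ge1$ channel uses and set $d=2T$. In real coordinates, scaled by $\sqrt2$, the channel is $y_k=G_kx+z_k$ with $z_k\sim\mathcal N(0,I)$ and $\mathbb E\|x\|^2\le d$. If $H_k$ is real, then $G_k=H_k\otimes I_d$. We write
$$\operatorname{ld}A=\tfrac1d\ln\det A .$$

A **Gaussian rate-splitting (RS) scheme** consists of a choice of $T$ and finitely many independent Gaussian streams, whose sum is transmitted. Stream $s$ has a real covariance $Q_s\succeq0$, a rate $r_s\ge0$, and an *audience* $S_s\subseteq[K]$ of receivers that decode it. We require $\sum_s\operatorname{tr}Q_s\le d$, and $r_s=0$ if $S_s=\emptyset$.

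Each receiver jointly decodes its streams and treats the others as noise. That is, for all $k$ and all $\mathcal A\subseteq\{s:k\in S_s\}$,
$$\sum_{s\in\mathcal A}r_s\le\operatorname{ld}\Big(I+N_k^{-1}\sum_{s\in\mathcal A}G_kQ_sG_k^{\mathsf T}\Big),\qquad N_k=I+\sum_{s:\,k\notin S_s}G_kQ_sG_k^{\mathsf T}.\tag{1}$$

Let $R_{\rm RS}(H)$ be the supremum of $\sum_s r_s$ over all such schemes. Let $R_{\rm LP}(H)$, for *linear precoding*, be the supremum when all audiences are singletons.

The RS class contains the scheme of [1], every other choice of linear precoders, user selection, time sharing with power control, and improper signaling. For the relation between a free choice of decoding sets and maximum-likelihood decoding of random codes, see [5].

Define $\rho_{\rm RS}(K)$ as the infimum of all $\rho$ such that
$$C(H)\le\rho\,R_{\rm RS}(H)+O(1)$$
for all $K$-user channels, where the additive constant may depend on the numbers of antennas but not on $H$. Define $\rho_{\rm LP}(K)$ in the same way. Constant-gap optimality implies $\rho=1$.

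### 1.2 Previous results

Li, Yang and Shamai [1] proved that linear precoding is not optimal in generalized degrees of freedom (GDoF) for two users, whereas RS is constant-gap optimal. In particular $\rho_{\rm RS}(2)=1$.

For three users they gave channels with sum GDoF $3$ on which their MMSE scheme achieves at most $\max\{2+\alpha,3-\alpha/2\}$, where $0<\alpha<1$. The best choice, $\alpha=2/3$, gives a ratio of $9/8$ for that scheme. They argued informally that other precoders do not remove the gap.

In the other direction, Jindal and Goldsmith [2] proved that $C(H)$ is at most $\min(M,K)$ times the best single-user rate. This gives $\rho_{\rm LP}(K)\le K$. The two-user theorem of [1], averaged over pairs, gives $\rho_{\rm RS}(K)\le K/2$ for $K\ge2$.

I know of no better bounds, and in particular of no proof that $\rho_{\rm RS}(K)$ is unbounded. Two related results concern different questions. For a fixed channel of full row rank, linear precoding has a bounded loss as the power grows [3], but the bound depends on the channel. Chan, Wang and Jafar [4], whose extremal viewpoint we follow, found a $\Theta(\log K)$ gain of transmitter cooperation over treating interference as noise in a class of interference networks with finite-precision channel knowledge.

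### 1.3 New results

**Theorem 1 (rate splitting).** We have $\rho_{\rm RS}(3)=7/6$. For every $K\ge3$,
$$\ln K-\ln\ln K-\ln(1+\ln\ln K)-4\ \le\ \rho_{\rm RS}(K)\ \le\ \eta_K-\tfrac23 .$$

**Theorem 2 (linear precoding).** Every $K$-user channel satisfies $C(H)\le\eta_KR_{\rm LP}(H)$, with no additive constant. The factor is optimal: $\rho_{\rm LP}(K)=\eta_K$.

Consequently $\rho_{\rm RS}(K)\sim\rho_{\rm LP}(K)\sim\ln K$. The lower bounds are GDoF statements about explicit channels with $K$ transmit antennas and single-antenna receivers. The upper bounds use only $T=1$ and circularly symmetric inputs.

**Theorem 3 (non-Gaussian codebooks).** Let $N=2\sum_kn_k$. If $(R_k)_k$ lies in the capacity region, then the rates
$$\big(R_k-n_k\ln(\pi eN^2)\big)^+$$
are achievable by time sharing among schemes of the following form. The transmitter sends a sum of $K$ independent codewords, the $k$th depending only on message $k$. Each receiver decodes only its own codeword.

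Results like Theorem 3 were known for single-antenna interference and broadcast channels [9, 10, 11]. Our proof for the MIMO case is a short adaptation of Tomlinson–Harashima precoding [12].

The main work is the converse in Theorem 1. We use channels on which receiver $k$ observes the value at $k$ of a transmitted polynomial. Section 3 bounds the rates of private streams on such channels. Section 4 converts common streams into private streams, on a stronger channel of the same kind, by multiplying them by Lagrange polynomials.

## 2. Upper bounds on the ratios

### 2.1 Linear precoding

By sum-capacity duality [6, 7],
$$C(H)=\max\Big\{\ln\det\Big(I+\sum_kH_k^*P_kH_k\Big):\ P_k\succeq0,\ \sum_k\operatorname{tr}P_k\le1\Big\}.\tag{2}$$
Fix a maximizer and put $f(S)=\ln\det(I+\sum_{k\in S}H_k^*P_kH_k)$. The next lemma is the standard linear uplink–downlink duality (cf. [7]). We include its proof.

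**Lemma 1.** For every $S\subseteq[K]$, $\ \sum_{k\in S}\big(f(S)-f(S\setminus k)\big)\le R_{\rm LP}(H)$.

*Proof.* For $k\in S$ let $M_k=I+\sum_{i\in S\setminus k}H_i^*P_iH_i$. Write $P_k=B_kB_k^*$. After multiplying $B_k$ on the right by a unitary matrix, $B_k^*H_kM_k^{-1}H_k^*B_k$ is diagonal.

Index the columns of all the $B_k$ by $\alpha$. Column $b_\alpha$ belongs to user $k(\alpha)$ and has diagonal entry $\gamma_\alpha$. Then
$$f(S)-f(S\setminus k)=\sum_{\alpha:\,k(\alpha)=k}\ln(1+\gamma_\alpha).$$
Discard the columns with $\gamma_\alpha=0$, for which $H_{k(\alpha)}^*b_\alpha=0$. Let $v_\alpha$ be the unit vector along $M_{k(\alpha)}^{-1}H_{k(\alpha)}^*b_\alpha$, and put
$$p_\alpha=\|b_\alpha\|^2,\qquad g_{\alpha\beta}=|v_\alpha^*H_{k(\beta)}^*b_\beta|^2/p_\beta .$$
By diagonality, $g_{\alpha\beta}=0$ for distinct columns of the same user. Hence
$$g_{\alpha\alpha}p_\alpha/\gamma_\alpha=v_\alpha^*M_{k(\alpha)}v_\alpha=1+\sum_{\beta\ne\alpha}g_{\alpha\beta}p_\beta .$$

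Write this system as $Ap=\mathbf 1$. The off-diagonal entries of $A$ are nonpositive and $p>0$. So $A$ is a nonsingular M-matrix, and $A^{-1}$ is entrywise nonnegative. Thus $q=A^{-\mathsf T}\mathbf 1\ge0$ and $\sum q_\alpha=\sum p_\alpha\le1$.

Send independent Gaussian symbols of power $q_\alpha$ along the vectors $v_\alpha$. The equation $A^{\mathsf T}q=\mathbf 1$ says that receiver $k(\beta)$, using the filter $b_\beta$, sees symbol $\beta$ with SINR $\gamma_\beta$. Grouping the symbols of each user into one stream proves the lemma. ∎

We now use a peeling argument familiar from item pricing [8]. Start with $U_K=[K]$. By Lemma 1, a set $U_j$ of size $j$ has an element whose removal leaves a set $U_{j-1}$ with
$$f(U_j)-f(U_{j-1})\le R_{\rm LP}(H)/j.\tag{3}$$
Summing over $j$ gives $C(H)\le\eta_KR_{\rm LP}(H)$, the first claim of Theorem 2.

### 2.2 Rate splitting

For three users put $\sigma=c_{12}+c_{13}+c_{23}$. Proposition 5 and Lemma 4 of [1] state that MMSE rate splitting achieves, within a constant gap, the sum rate
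$$\max\Big\{c_{12},\,c_{13},\,c_{23},\ \min\Big\{c_{123},\ \min_k\frac{l_k+c_i+c_j+3c_{123}-\sigma}{2}\Big\}\Big\}.\tag{4}$$
Here $\{i,j,k\}=\{1,2,3\}$, and the numbers $l_k$ satisfy $l_k\ge\max\{c_{ik}-c_i,\ c_{jk}-c_j\}$.

Averaging these two bounds on $l_k$ and using $c_i+c_j\ge c_{ij}$ gives $l_k+c_i+c_j\ge\sigma/2$. So (4) is either at least $c_{123}$, or at least
$$\max\Big\{\frac\sigma3,\frac{6c_{123}-\sigma}{4}\Big\}\ \ge\ \frac37\cdot\frac\sigma3+\frac47\cdot\frac{6c_{123}-\sigma}4=\frac67c_{123}.$$
Hence $C\le\frac76R_{\rm RS}+O(1)$ for three users.

For $K\ge3$, serving only the users in $U_3$ therefore gives $f(U_3)\le\frac76R_{\rm RS}(H)+O(1)$. Adding (3) for $j=4,\dots,K$ yields
$$\rho_{\rm RS}(K)\le\tfrac76+\eta_K-\eta_3=\eta_K-\tfrac23 .$$

## 3. An inequality for Vandermonde channels

In Sections 3–5, $x\lesssim y$ means $x\le y+\kappa$, where $\kappa$ depends **only on $K$**. In particular, $\kappa$ does not depend on $d$, the channel gains, or the scheme.

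Let $V=(k^{j-1})_{k,j\in[K]}$. For $b\in[-\infty,\infty)^K$ put
$$H(b)=V\operatorname{diag}(e^{b_1/2},\dots,e^{b_K/2}).$$
Row $k$ of $H(b)$ is the channel of user $k$. Let $G_k(b)$ be that row tensored with $I_d$.

A *profile* is a vector $a$ with $a_1\ge\dots\ge a_K\ge0$. Since $\det V$ is a nonzero integer, taking $P_k=1/K$ in (2) gives
$$C(H(a))\ge\sum_ja_j-K\ln K.\tag{5}$$

We repeatedly use the following fact. If $0\prec B\preceq B'$ and $A\succeq0$, then
$$0\le\operatorname{ld}(I+B'A)-\operatorname{ld}(I+BA)\le\operatorname{ld}B'-\operatorname{ld}B.\tag{6}$$
Indeed, $\operatorname{ld}(I+BA)=\operatorname{ld}(I+A^{1/2}BA^{1/2})$ increases with $B$, while $\operatorname{ld}(I+BA)-\operatorname{ld}B=\operatorname{ld}(B^{-1}+A)$ decreases.

Fix a block-diagonal matrix $\Sigma=\operatorname{diag}(\Sigma_1,\dots,\Sigma_K)$ with $d\times d$ blocks and $0\prec\Sigma\preceq I$. Put $A_b=H(b)H(b)^{\mathsf T}\otimes I_d$ and define
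$$F_\Sigma(b)=\operatorname{ld}\Big(I+\sum_kG_k(b)^{\mathsf T}\Sigma_kG_k(b)\Big)=\operatorname{ld}(I+\Sigma A_b),$$
$$D_\Sigma(b)=\sum_{k}\big(F_\Sigma(b)-F_{\Sigma^{(k)}}(b)\big),$$
where $\Sigma^{(k)}$ is $\Sigma$ with block $k$ replaced by zero. These are the sum rates of a dual uplink under joint and single-user decoding, respectively. We omit the subscript $\Sigma$ when it is clear.

**Lemma 2.**

1. $F$ is convex on $\mathbb R^K$, with $0\le\partial_jF\le1$ and $F(0)\lesssim0$. In particular, $F(b)\lesssim\sum_jb_j$ for $b\ge0$.
2. $\partial_i\partial_jF\le0$ for $i\ne j$.
3. If $b_K=-\infty$ and $b'=(-\infty,b_1,\dots,b_{K-1})$, then $0\le F(b')-F(b)\le2K\ln K$.

*Proof.* (1) Let $\Theta=(V\otimes I_d)^{\mathsf T}\Sigma(V\otimes I_d)$. Expanding in principal minors,
$$e^{dF(b)}=\det\big(I+(\operatorname{diag}(e^{b_j})\otimes I_d)\Theta\big)=\sum_{\mathcal J\subseteq[Kd]}\det\Theta_{\mathcal J}\ \exp\Big(\sum_j\nu_j(\mathcal J)b_j\Big).$$
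Here $\nu_j(\mathcal J)\in\{0,\dots,d\}$ counts the indices of $\mathcal J$ in block $j$. The minors are nonnegative, which gives convexity and the derivative bounds. Also $F(0)\le\ln\det(I+VV^{\mathsf T})$, because $\Sigma\preceq I$.

(2) We have $F=\operatorname{ld}\Omega$ with $\Omega=I+\Sigma^{1/2}A_b\Sigma^{1/2}=I+\sum_je^{b_j}B_j$, for fixed matrices $B_j\succeq0$. For $i\neq j$,
$$\partial_i\partial_jF=-d^{-1}e^{b_i+b_j}\operatorname{tr}(\Omega^{-1}B_i\Omega^{-1}B_j)\le0.$$

(3) Let $\Lambda=\operatorname{diag}(1,\dots,K)\otimes I_d$. Column $j+1$ of $V$ is $\operatorname{diag}(1,\dots,K)$ times column $j$. So $A_{b'}=\Lambda A_b\Lambda$, and $F_\Sigma(b')=F_{\Lambda\Sigma\Lambda}(b)$. Since $\Sigma$ is block diagonal, $\Sigma\preceq\Lambda\Sigma\Lambda\preceq K^2\Sigma$. Now apply (6). ∎

For a profile $a$ and $1\le t<K$, let
$$\delta_ta=(a_1,\dots,a_t,a_t,a_{t+1},\dots,a_{K-1})$$
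be obtained by repeating entry $t$ and dropping the last entry. This is again a profile, and $\delta_ta\ge a$ coordinatewise.

**Lemma 3.** For every profile $a$,
$$D(a)\ \lesssim\ F(a)-\sum_{t=1}^{K-1}\big(F(\delta_ta)-F(a)\big).\tag{7}$$

*Proof.* **Step 1.** We first show that, for every admissible $\Sigma$,
$$\sum_{t=1}^{K-1}F_\Sigma(\delta_ta)\lesssim K\,F_\Sigma(a).\tag{8}$$
Put $\Phi_t=F(a_t,\dots,a_K,-\infty,\dots,-\infty)$, so that $\Phi_1=F(a)$ and $\Phi_K\ge0$.

The vectors $\delta_ta\ge a$ agree in their first $t$ coordinates. By Lemma 2(2) and continuity, lowering these coordinates to $-\infty$ can only increase the difference of the two values of $F$. Thus
$$F(\delta_ta)-F(a)\le F(-\infty,\dots,-\infty,a_t,\dots,a_{K-1})-F(-\infty,\dots,-\infty,a_{t+1},\dots,a_K).$$
Shift both vectors left by $t$ places using Lemma 2(3). By monotonicity, the right side is $\lesssim\Phi_t-\Phi_{t+1}$. Summing over $t$ gives (8).

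**Step 2.** We apply (8) to the posterior covariances of the uplink inputs. Let $J=\Sigma^{-1}+A_a$, and let $\Sigma'$ be the block-diagonal part of $J^{-1}$. Since $J^{-1}\preceq\Sigma$, we have $0\prec\Sigma'\preceq\Sigma$.

Let the subscript $-k$ denote deletion of block row and column $k$. Then
$$F_\Sigma(a)=\operatorname{ld}\Sigma+\operatorname{ld}J,\qquad F_{\Sigma^{(k)}}(a)=\operatorname{ld}\Sigma_{-k}+\operatorname{ld}J_{-k}.$$
The Schur complement formula gives $\det J_{-k}/\det J=\det\Sigma'_k$. Therefore
$$D:=D_\Sigma(a)=\operatorname{ld}\Sigma-\operatorname{ld}\Sigma'.$$
By (6),
$$F_{\Sigma'}(b)\ge F_\Sigma(b)-D\qquad\text{for every }b.\tag{9}$$

At $b=a$ this is nearly an equality. A positive semidefinite matrix with $K\times K$ blocks is at most $K$ times its block-diagonal part, by Cauchy–Schwarz. So $J^{-1}\preceq K\Sigma'$, that is, $\Sigma'^{-1}\preceq KJ$. As $A_a\preceq J$, we get $\Sigma'^{-1}+A_a\preceq(K+1)J$. Hence
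$$F_{\Sigma'}(a)=\operatorname{ld}\Sigma'+\operatorname{ld}(\Sigma'^{-1}+A_a)\le F_\Sigma(a)-D+K\ln(K+1).\tag{10}$$

Apply (8) to $\Sigma'$, and use (9) on its left side and (10) on its right side:
$$\sum_{t=1}^{K-1}F_\Sigma(\delta_ta)-(K-1)D\ \lesssim\ KF_\Sigma(a)-KD .$$
This is (7). ∎

**Lemma 4.** For every profile $a$, with the convention $a_0=0$,
$$D(a)\lesssim\sum_{j=1}^K\big(ja_j-(j-1)a_{j-1}\big)^+ .$$

*Proof.* Let $\theta=\nabla F(a)\in[0,1]^K$. By convexity,
$$F(a)\le F(0)+\sum_j\theta_ja_j,\qquad F(\delta_ta)-F(a)\ge\sum_{j>t}\theta_j(a_{j-1}-a_j).$$
Substituting into (7) gives $D(a)\lesssim\sum_j\theta_j\big(ja_j-(j-1)a_{j-1}\big)$. The claim follows since $0\le\theta_j\le1$. ∎

## 4. From common streams to private streams

Fix a profile $a$ and any Gaussian RS scheme on $H(a)$, with sum rate $R$. From now on take
$$\Sigma_k=N_k^{-1},$$
with $N_k$ as in (1). Then $0\prec\Sigma\preceq I$, as required. For $m\in[K]$ define
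$$a^{[m]}_j=a_{\max(1,\,j-m+1)},\qquad F_m=F(a^{[m]}),\qquad E_m=\sum_{s:\,|S_s|\le m}|S_s|\,r_s .$$
The profile $a^{[m]}$ begins with $m$ copies of $a_1$ and continues with $a_2,a_3,\dots$.

**Lemma 5.** For every $m\in[K]$, $\ E_m\lesssim D(a^{[m]})$.

*Proof.* **Step 1: bounded multipliers.** For $k\in S\subseteq[K]$ with $|S|\le m$, let
$$\pi_{k,S}(z)=\prod_{i\in S\setminus k}\frac{z-i}{k-i},\qquad \Pi=\operatorname{diag}\big(\pi_{k,S}(1),\dots,\pi_{k,S}(K)\big),$$
and put $W_{k,S}=H(a^{[m]})^{-1}\,\Pi\,H(a)$. Its entries are
$$(W_{k,S})_{ij}=e^{(a_j-a_i^{[m]})/2}\,(V^{-1}\Pi V)_{ij}.$$

Column $j$ of $V^{-1}\Pi V$ lists the coefficients of the polynomial of degree less than $K$ that agrees with $z^{j-1}\pi_{k,S}(z)$ at $z=1,\dots,K$. There are two cases.

- If $i>j+m-1$, then $z^{j-1}\pi_{k,S}(z)$ has degree at most $j+m-2<i-1$. It is its own interpolant, and entry $(i,j)$ vanishes.
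- If $i\le j+m-1$, then $a_i^{[m]}\ge a_j$, so the exponential factor is at most $1$.

Thus $\|W_{k,S}\|\le\|V^{-1}\Pi V\|_{\rm F}$. There are finitely many pairs $(k,S)$, so some $\beta$ depending only on $K$ bounds all the operator norms $\|W_{k,S}\|$ and all the values $|\pi_{k,S}(i)|$, $i\in[K]$.

**Step 2: a private covariance for each user.** Write $G_i=G_i(a)$ and $\tilde G_i=G_i(a^{[m]})$. By construction,
$$\tilde G_i\,(W_{k,S}\otimes I_d)=\pi_{k,S}(i)\,G_i .$$
Let $\mathcal A_k=\{s:k\in S_s,\ |S_s|\le m\}$ and
$$\tilde Q_k=\sum_{s\in\mathcal A_k}(W_{k,S_s}\otimes I_d)\,Q_s\,(W_{k,S_s}\otimes I_d)^{\mathsf T}.$$
Then $\operatorname{tr}\tilde Q_k\le\beta^2d$. Since $\pi_{k,S}(k)=1$,
$$\tilde G_k\tilde Q_k\tilde G_k^{\mathsf T}=\sum_{s\in\mathcal A_k}G_kQ_sG_k^{\mathsf T}.\tag{11}$$
Since $\pi_{k,S}$ vanishes on $S\setminus k$, for $i\ne k$ we have
$$\tilde G_i\tilde Q_k\tilde G_i^{\mathsf T}\preceq\beta^2\sum_{s:\,i\notin S_s}G_iQ_sG_i^{\mathsf T}\preceq\beta^2N_i.\tag{12}$$

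**Step 3: comparison with the uplink.** Put $B_k=\tilde G_k^{\mathsf T}\Sigma_k\tilde G_k$ and $M_k=I+\sum_{i\ne k}B_i$. The trace bound and (12) give
$$\operatorname{tr}(M_k\tilde Q_k)\le\beta^2d+(K-1)\beta^2d=K\beta^2d .$$
By (1) and (11), and then by (6),
$$\begin{aligned}
\sum_{s\in\mathcal A_k}r_s&\le\operatorname{ld}(I+\tilde Q_kB_k)\le\operatorname{ld}\big(I+(M_k^{-1}+\tilde Q_k)B_k\big)\\
&\le\operatorname{ld}(I+M_k^{-1}B_k)+\operatorname{ld}(I+M_k\tilde Q_k).
\end{aligned}$$
The first term on the last line equals $F_\Sigma(a^{[m]})-F_{\Sigma^{(k)}}(a^{[m]})$. The second is at most $\operatorname{tr}(M_k\tilde Q_k)/d\le K\beta^2$.

Now sum over $k$. Each stream with $|S_s|\le m$ is counted $|S_s|$ times, so $E_m\le D(a^{[m]})+K^2\beta^2$. ∎

The weights $1/(m(m+1))$ in the next lemma come from [1, Proposition 3].

**Lemma 6.** For every $n\in[K]$,
$$R\ \lesssim\ \sum_{m=1}^{n-1}\frac{E_m}{m(m+1)}+\frac{F_n}{n}.$$

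*Proof.* With $E_0=0$, summation by parts gives
$$R=\sum_{m=1}^K\frac{E_m-E_{m-1}}m=\sum_{m=1}^{K-1}\frac{E_m}{m(m+1)}+\frac{E_K}K .$$

Apply Lemma 5, and then Lemma 3 to the profile $a^{[m]}$. Every term of the sum in (7) is nonnegative, and $\delta_ta^{[m]}=a^{[m+1]}$ for $t\le m<K$. Hence $E_K\lesssim F_K$, and for $m<K$,
$$E_m\lesssim F_m-m(F_{m+1}-F_m),\qquad\text{so}\qquad\frac{E_m}{m(m+1)}\lesssim\frac{F_m}m-\frac{F_{m+1}}{m+1}.$$
The terms with $m\ge n$ therefore telescope to $F_n/n$. ∎

## 5. Lower bounds on the ratios

In each case below, $K$ is fixed and a parameter $\lambda$ tends to infinity. One may think of $e^\lambda$ as the SNR. The bounds on $R$ are uniform over schemes, so they also hold for the suprema $R_{\rm LP}$ and $R_{\rm RS}$.

### 5.1 Linear precoding

Take $a_j=\lambda/j$. If all audiences are singletons, Lemmas 5 and 4 give
$$R=E_1\lesssim D(a)\lesssim\lambda .$$
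By (5), $C\ge\lambda\eta_K-K\ln K$. Hence $\rho_{\rm LP}(K)\ge\eta_K$, which completes the proof of Theorem 2. ∎

### 5.2 Rate splitting with three users

Take $a=(3\lambda,3\lambda,\lambda)$. Then
$$\delta_1a=\delta_2a=a^{[2]}=(3\lambda,3\lambda,3\lambda).$$
Lemmas 5 and 3 give $E_1\lesssim3F_1-2F_2$. By Lemma 6 with $n=2$,
$$R\lesssim\tfrac12E_1+\tfrac12F_2\lesssim\tfrac12(3F_1-F_2).$$
Since $a=\frac23(3\lambda,3\lambda,0)+\frac13a^{[2]}$, convexity gives $3F_1-F_2\le2F(3\lambda,3\lambda,0)$. By Lemma 2(1), it follows that $R\lesssim6\lambda$.

On the other hand, $C\ge7\lambda-3\ln3$ by (5). Together with Section 2.2, this proves $\rho_{\rm RS}(3)=7/6$.

### 5.3 Rate splitting with $K$ users

Let $L\ge1$ be real and let $n\in[K]$. Take
$$a_j=\frac{\lambda}{j+L-1},\qquad\text{so that}\qquad\lambda\ln(1+K/L)\le\sum_ja_j\le\lambda\eta_K .$$
For this profile,
$$j\,a_j^{[m]}=\begin{cases}\lambda j/L,&j\le m,\\[2pt] \lambda j/(j-m+L),&j\ge m.\end{cases}$$
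If $m\le L$, this sequence is nondecreasing in $j$ and at most $\lambda$. If $m\ge L$, it increases to $\lambda m/L$ at $j=m$ and is nonincreasing afterwards. In both cases Lemmas 5 and 4 give
$$E_m\lesssim\lambda\max(1,m/L)\le\lambda(1+m/L).$$
By Lemma 2(1), $F_n\lesssim\sum_ja_j^{[n]}\le\lambda(n/L+\eta_K)$. Lemma 6 now yields
$$R\lesssim\lambda\Big(1+\frac{\eta_n-1}{L}\Big)+\lambda\Big(\frac1L+\frac{\eta_K}n\Big)=\lambda\Big(1+\frac{\eta_n}L+\frac{\eta_K}n\Big).$$
Comparing with (5) and letting $\lambda\to\infty$,
$$\rho_{\rm RS}(K)\ \ge\ \frac{\ln(1+K/L)}{1+\eta_n/L+\eta_K/n}.\tag{13}$$

For $K\ge3$ put $\ell=\ln K>1$, and choose $n=\lceil\ell^2\rceil$ and $L=\ell\eta_n$. Since $\ell^2<K$, we have $n\le K$. The denominator in (13) is at most
$$1+\frac1\ell+\frac{1+\ell}{\ell^2}\le1+\frac3\ell.$$
The numerator is at least $u=\ell-\ln L$, and $u\le\ell$. Thus
$$\rho_{\rm RS}(K)\ge\frac{u}{1+3/\ell}=u-\frac{3u}{\ell+3}\ge\ell-\ln\ell-\ln\eta_n-3 .$$
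Finally, $n\le2\ell^2$ gives $\eta_n\le1+\ln n\le2(1+\ln\ell)$. Since $3+\ln2<4$, this completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 3

In dirty paper coding and its scalar versions [12, 13], each user's signal depends on the signals of earlier users. We instead run the Tomlinson–Harashima recursion separately for each data symbol and add the results. The interference still vanishes modulo a lattice, and the cost is a bounded factor in power.

Use the real model with $T=1$, and stack the outputs in the order of the users as $y=Gx+z\in\mathbb R^N$. Let $\mathcal I_k$ be the set of the $2n_k$ coordinates of user $k$.

**The precoder.** Take the Cholesky factorization $I+GG^{\mathsf T}=\Gamma\Gamma^{\mathsf T}$, with $\Gamma$ lower triangular and $\Gamma_{jj}>0$. Comparing leading principal minors,
$$\sum_{j\in\mathcal I_k}\ln\Gamma_{jj}=c_{[k]}-c_{[k-1]}.\tag{14}$$
Put $W=\Gamma^{-\mathsf T}$ and $U=G^{\mathsf T}W$. Then $U^{\mathsf T}U+W^{\mathsf T}W=I$, so $U$ and $W$ are contractions. Also $GU=\Gamma-W$.

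**The inputs.** Let $\xi_1,\dots,\xi_N$ be independent and uniform on $(-\frac12,\frac12)$. Let $\langle t\rangle$ denote $t$ minus its nearest integer, with ties rounded toward zero. For each $i$ define $u^{(i)}\in\mathbb R^N$ by
$$u_j^{(i)}=0\ \ (j<i),\qquad u_i^{(i)}=\xi_i,\qquad u_j^{(i)}=-\Big\langle\Gamma_{jj}^{-1}\sum_{l<j}\Gamma_{jl}u_l^{(i)}\Big\rangle\ \ (j>i).$$
Then $(\Gamma u^{(i)})_i=\Gamma_{ii}\xi_i$, and $(\Gamma u^{(i)})_j\in\Gamma_{jj}\mathbb Z$ for $j\ne i$.

Each $u^{(i)}$ is an odd function of $\xi_i$ alone, with entries bounded by $\frac12$. These vectors are therefore independent and centered, and $u=\sum_iu^{(i)}$ satisfies $\mathbb E\|u\|^2\le N^2/4$. Set
$$x_k=\frac2N\,U\sum_{i\in\mathcal I_k}u^{(i)},\qquad x=\sum_kx_k=\frac2NUu .$$
The $x_k$ are independent, and $\mathbb E\|x\|^2\le1$ meets the power constraint.

**The rates.** We have $y=\frac2N\Gamma u+w$, where $w=z-\frac2NWu$ satisfies $\mathbb Ew_j^2\le2$. Hence
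$$\hat y_j:=\frac{Ny_j}{2\Gamma_{jj}}\equiv\xi_j+\varepsilon_j\pmod1,\qquad\varepsilon_j=\frac{Nw_j}{2\Gamma_{jj}},\qquad\mathbb E\varepsilon_j^2\le\frac{N^2}{2\Gamma_{jj}^2}.$$
Given $y_j$, the map $\xi_j\mapsto\langle\hat y_j-\xi_j\rangle$ is a measure-preserving bijection of the unit interval, up to null sets. Since $|\langle\varepsilon_j\rangle|\le|\varepsilon_j|$, the differential entropies satisfy
$$h(\xi_j\mid y_j)=h(\langle\varepsilon_j\rangle\mid y_j)\le h(\langle\varepsilon_j\rangle)\le\tfrac12\ln\big(2\pi e\,\mathbb E\varepsilon_j^2\big).$$
As $h(\xi_j)=0$, we get $I(\xi_j;y_j)\ge\ln\Gamma_{jj}-\frac12\ln(\pi eN^2)$. Data processing, independence of the $\xi_j$, and (14) now give
$$I(x_k;y_{\mathcal I_k})\ge\sum_{j\in\mathcal I_k}I(\xi_j;y_j)\ge c_{[k]}-c_{[k-1]}-n_k\ln(\pi eN^2).$$
Independent i.i.d. random codebooks with single-user decoding achieve these mutual informations simultaneously.

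The same construction works for every ordering of the users. The function $S\mapsto c_S$ is monotone and submodular, so the outer bound $\{R\ge0:\sum_{k\in S}R_k\le c_S\ \forall S\}$ is a polymatroid. Each of its points is dominated by a convex combination of the corner points $(c_{[k]}-c_{[k-1]})_k$ over all orderings [14]. Time sharing completes the proof. ∎

## 7. Remarks

In [1], the three-user gap is attributed to the use of independent codebooks, and the effect of non-Gaussian signaling is left open. Theorems 1 and 3 separate these two issues. Independent Gaussian codebooks can lose a factor $(1-o(1))\ln K$, however they are precoded and whichever streams are decoded. Independent codebooks with suitable input distributions lose only an additive constant.

The lower bounds concern very ill-conditioned channels at high SNR, and say nothing about typical fading channels. The exact value of $\rho_{\rm RS}(K)$ for $K\ge4$ remains open. Theorem 1 places $\eta_K-\rho_{\rm RS}(K)$ between $2/3$ and $(1+o(1))\ln\ln K$.
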